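# A short proof of Armana's basis theorem for modular symbols over $\mathbf F_q(T)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Armana found an explicit basis of Teitelbaum's modular symbols for $\Gamma_0(\mathfrak p)\subset \mathrm{GL}_2(\mathbf F_q[T])$ when $\mathfrak p$ is a prime of odd degree. She also showed that the same family is linearly independent when the degree is even. We give a one-page proof by writing down the dual basis. Each coordinate is the antisymmetrized indicator function of an orbit of the constant upper triangular matrices. The argument proves independence at every level, prime or not, and over every field of constants.

## 1. Introduction

### Notation

Let $k$ be a field, $A=k[T]$ and $K=k(T)$, with $\deg 0=-\infty$. Fix an ideal $\mathfrak n\subset A$ of degree $d\ge1$ and a nonzero commutative ring $R$. Let $\Gamma=\Gamma_0(\mathfrak n)$ be the group of matrices in $\mathrm{GL}_2(A)$ that are upper triangular modulo $\mathfrak n$.

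Let $D$ be the module of degree-zero divisors on $\mathbf P^1(K)$ with coefficients in $R$. The module of *modular symbols* is $M=H_0(\Gamma,D)$. The class of $(s)-(r)$ in $M$ is written $[r,s]$.

Taking bottom rows identifies $\Gamma\backslash \mathrm{GL}_2(A)$ with $X=\mathbf P^1(A/\mathfrak n)$. The *Manin–Teitelbaum symbol* of a point of $X$ is defined by
$$
\xi(u:v)=[b/v,\;a/u]\qquad\text{for }\begin{pmatrix}a&b\\u&v\end{pmatrix}\in \mathrm{GL}_2(A).
$$

As in Armana's paper, the starting point is the following presentation.

**Teitelbaum's presentation** [T, Theorem 21]. *The $R$-module $M$ is generated by the symbols $\xi(u:v)$, for $(u:v)\in X$, with defining relations*
$$
\xi(\lambda u:\mu v)=\xi(u:v)\qquad(\lambda,\mu\in k^\times),\tag{R1}
$$
$$
\xi(u:v)+\xi(v:u)=0,\tag{R2}
$$
$$
\xi(u:v)+\xi(v:w)+\xi(w:u)=0\qquad(u+v+w=0).\tag{R3}
$$

Relation (R2) is usually written with $(-v:u)$, which is equivalent by (R1). Teitelbaum works with finite $k$. The appendix gives a short proof for any $k$, so no argument in this note depends on a cited result.

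### The theorem

Call a pair $(u,v)\in A^2$ *small* if $u$ and $v$ are coprime and both have degree $<d/2$. Put
$$
\mathcal B=\{(1,0)\}\cup\{(u,v):\ u,v\text{ monic and coprime},\ \deg v<\deg u<d/2\}.
$$
Equivalently, $\mathcal B$ consists of the small pairs with $\deg v<\deg u$ whose nonzero entries are monic. For $\beta=(u,v)\in\mathcal B$, write $\xi(\beta)=\xi(u:v)$.

**Theorem.**

**(a)** *For every $\mathfrak n$, there are linear forms $\ell_\beta:M\to R$, for $\beta\in\mathcal B$, such that $\ell_\beta(\xi(\beta'))=\delta_{\beta,\beta'}$. In particular, the family $(\xi(\beta))_{\beta\in\mathcal B}$ is linearly independent over $R$.*

**(b)** *If $\mathfrak n$ is prime and $d$ is odd, this family is a basis of $M$.*

### Previous work and what is new

For $k=\mathbf F_q$, part (b) is Armana's main theorem, announced in [A1] and proved in [A2, Théorèmes 1.1 and 5.16]. She also proves linear independence for primes of even degree. These results are applied to the non-vanishing of $L$-functions [A2], to the torsion of Drinfeld modules [A3], and to pairings between Hecke algebras and modular forms [A4]. I know of no later simplification of the proof.

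The proof in [A2, §5] has four stages.

1. It counts coprime pairs of polynomials with a generating function.
2. It builds auxiliary modules on truncations of $\mathbf P^1(A)$ and embeds them in $M$, treating odd and even $d$ separately.
3. It decomposes these modules by degree.
4. It solves the relations in each summand (Proposition 5.15). The generators are split into four classes, a case analysis shows that a chosen subset of the relations implies all the others, and a comparison of supports gives independence.

The new ingredient here is a formula for $\ell_\beta$, equation (1) below. It satisfies the relations on all of $X$ by a single cancellation, with no cases. This replaces stages 2 and 3 and the independence argument of stage 4. A standard dimension argument replaces stage 1. The proof also extends independence to composite levels and to arbitrary $k$.

I keep two elementary steps from [A2] and reprove them: the uniqueness of small representatives, and the reduction (2) used for spanning. Armana credits Merel with a crucial argument in that section of her paper. Part (ii) of the lemma below is the polynomial form of Thue's lemma.

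Formula (1) is modelled on the boundary map for Manin symbols [M], which uses functions invariant under the whole stabilizer of $\infty$. The observation here is that invariance under the *constant* matrices in that stabilizer is enough, and that this gives enough linear forms to separate the $\xi(\beta)$.

## 2. Proof of the theorem

**Lemma.** (i) *Two small pairs with the same image in $X$ differ by a factor in $k^\times$.*

(ii) *If $\mathfrak n$ is prime and $d$ is odd, every point of $X$ is the image of a small pair.*

*Proof.* (i) If $(u:v)=(u':v')$, then $uv'-u'v$ lies in $\mathfrak n$ and has degree $<d$, so it is zero. Thus $u/v$ and $u'/v'$ are the same point of $\mathbf P^1(K)$, both written in lowest terms.

(ii) Let $(x:y)\in X$. The pairs $(u,v)$ of polynomials of degree $<d/2$ form a $k$-vector space of dimension $d+1$, while $\dim_k A/\mathfrak n=d$. So some nonzero such pair satisfies $uy-vx=0$ in $A/\mathfrak n$. The gcd of $u$ and $v$ has degree $<d$, so it is invertible in the field $A/\mathfrak n$. Dividing by it gives a small pair with image $(x:y)$. $\square$

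### Proof of (a)

Fix $\beta=(u,v)\in\mathcal B$. The upper triangular subgroup of $\mathrm{GL}_2(k)$ acts on $X$ on the right, by $(x:y)\mapsto(\alpha x:\lambda y+\mu x)$. The orbit of $(u:v)$ is
$$
O_\beta=\{(u:\lambda v+\mu u)\ :\ \lambda\in k^\times,\ \mu\in k\}.
$$
Let $f:X\to R$ be the indicator function of $O_\beta$, and define
$$
\boxed{\ \ell_\beta\bigl(\xi(x:y)\bigr)=f(x:y)-f(y:x).\ }\tag{1}
$$

This respects (R1) because $f$ is invariant under diagonal matrices, and it visibly respects (R2). If $x+y+z=0$, the three terms of (R3) add up to
$$
\bigl(f(x:y)-f(x:z)\bigr)+\bigl(f(y:z)-f(y:x)\bigr)+\bigl(f(z:x)-f(z:y)\bigr).
$$
Each bracket vanishes, because $f$ is invariant under $(x:y)\mapsto(x:-x-y)$. So (1) defines a linear form on $M$.

Now let $\beta'=(u',v')\in\mathcal B$. Each pair $(u,\lambda v+\mu u)$ is small, and
$$
\deg(\lambda v+\mu u)\le\deg u,\quad\text{with strict inequality only if }\mu=0 .
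$$
By Lemma (i), every small pair with image in $O_\beta$ is a scalar multiple of one of these pairs. Since $\deg v'<\deg u'$, it follows that $(v':u')\notin O_\beta$. It also follows that $(u':v')\in O_\beta$ exactly when $u'\in k^\times u$ and $v'\in k^\times v$. The nonzero entries are monic, so this means $\beta'=\beta$. Hence $\ell_\beta(\xi(\beta'))=\delta_{\beta,\beta'}$. $\square$

### Proof of (b)

By (a) and Lemma (ii), it suffices to express the symbol of a small pair $(u,v)$ in terms of the $\xi(\beta)$. By (R1), we may assume that the nonzero entries of $(u,v)$ are monic. If $\deg u=\deg v$, let $w$ be $u-v$, rescaled to be monic if it is nonzero; then $\deg w<\deg u$. We have
$$
\xi(u:v)=
\begin{cases}
\xi(u:v)&\text{if }\deg u>\deg v,\\
-\xi(v:u)&\text{if }\deg u<\deg v,\\
\xi(u:w)-\xi(v:w)&\text{if }\deg u=\deg v.
\end{cases}\tag{2}
$$
The second line is (R2). The third is (R3) for the triple $(u,\,-v,\,v-u)$, rewritten using (R1) and (R2). In each case the pairs on the right belong to $\mathcal B$. $\square$

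## 3. The finer statements

The remaining assertions of [A2, Théorèmes 5.16 and 5.18] follow directly.

**Coordinates.** Formula (2) holds for every $\mathfrak n$. In case (b), it writes every Manin–Teitelbaum symbol in the basis using at most two terms. This is [A2, Théorème 5.18].

**Grading.** For $0\le j<d/2$, let $N_j\subset M$ be the span of the symbols of small pairs with $\max(\deg u,\deg v)=j$. Formula (2) preserves this maximum. By (a), the $\xi(u:v)$ with $(u,v)\in\mathcal B$ and $\deg u=j$ therefore form a basis of $N_j$, and the sum of the $N_j$ is direct. In case (b), $M=\bigoplus_j N_j$.

**Cuspidal symbols.** Let $M^0$ be the kernel of the boundary map
$$
\partial:M\to R[\Gamma\backslash\mathbf P^1(K)],\qquad [r,s]\mapsto(\Gamma s)-(\Gamma r).
$$

*Suppose that $\mathfrak n=(P)$ is prime. Then $\xi(1:0)\notin M^0$, and all the other $\xi(\beta)$ lie in $M^0$. If $d$ is odd, these others form a basis of $M^0$.*

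The argument is the classical one, as in [A2]. Let $a/u$ be in lowest terms with $P\nmid u$. Choose $x,y\in A$ with $xu-yaP=1$. The matrix $\left(\begin{smallmatrix}x&a\\yP&u\end{smallmatrix}\right)$ lies in $\Gamma$ and sends $0$ to $a/u$. If $(u,v)\in\mathcal B$ is not $(1,0)$, then $P$ divides neither $u$ nor $v$. So both endpoints of $\xi(u:v)$ lie in $\Gamma0$, and $\partial\xi(u:v)=0$.

On the other hand, every point of $\Gamma\infty$ has denominator divisible by $P$, so $\Gamma\infty\ne\Gamma0$. Hence $\partial\xi(1:0)=(\Gamma0)-(\Gamma\infty)$ is killed by no nonzero element of $R$. A linear combination of the $\xi(\beta)$ therefore lies in $M^0$ exactly when the coefficient of $\xi(1:0)$ is zero. Together with (b), this proves the claim. $\square$

## Appendix. Proof of Teitelbaum's presentation

Armana quotes this presentation from [T]. We include a proof only to make the note self-contained. It is a form of Manin's continued fraction argument [M].

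**The relations hold.** Rescaling the columns of $\left(\begin{smallmatrix}a&b\\u&v\end{smallmatrix}\right)$ gives (R1), and swapping them gives (R2). With $c=-a-b$ and $w=-u-v$, relation (R3) is the identity
$$
[b/v,a/u]+[c/w,b/v]+[a/u,c/w]=0.
$$

**The symbols generate.** Write points of $\mathbf P^1(K)$ in lowest terms, with $\infty=1/0$, and call $\deg u$ the *height* of $a/u$. Call $r=a/u$ and $s=b/v$ *neighbours* if $av-bu\in k^\times$. In that case $[s,r]=\xi(u:v)$.

Given $r=a/u$, choose $b_0,v_0$ with $av_0-b_0u=1$. The neighbours of $r$ are the points $(b_0+ta)/(v_0+tu)$ with $t\in A$. By Euclidean division, each $r\neq\infty$ has exactly one neighbour $r'$ of smaller height. Iterating $r\mapsto r'$ leads to $\infty$. So the differences of neighbours generate $D$, and the $\xi(u:v)$ generate $M$.

**There are no further relations.** Let $h$ be a map from $X$ to an $R$-module $E$ that satisfies (R1)–(R3). We must find a linear map $M\to E$ sending $\xi(u:v)$ to $h(u:v)$.

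For neighbours $r=a/u$ and $s=b/v$, put $H(s,r)=h(u:v)$. This is well defined by (R1) and antisymmetric by (R2). It is $\Gamma$-invariant, because left multiplication by $\Gamma$ preserves the class of a bottom row in $X$. Define $\Phi:\mathbf P^1(K)\to E$ by induction on the height:
$$
\Phi(\infty)=0,\qquad \Phi(r)=\Phi(r')+H(r',r).
$$

We claim that $\Phi(r)-\Phi(s)=H(s,r)$ for all neighbours $r=a/u$ and $s=b/v$. If their heights differ, then $s=r'$ or $r=s'$, and the claim follows from the definition and antisymmetry. If their heights are equal, rescale $(b,v)$ so that $w=-u-v$ has degree less than $\deg u$. Then $(-a-b)/w$ is a neighbour of both points and has smaller height, so it equals both $r'$ and $s'$. By (R2) and (R3),
$$
\Phi(r)-\Phi(s)=h(u:w)-h(v:w)=h(u:v),
$$
which proves the claim.

Extend $\Phi$ linearly to divisors and restrict it to $D$. By the claim, it is $\Gamma$-invariant on differences of neighbours, and these generate $D$. It therefore descends to the required map $M\to E$. $\square$
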